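\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thr}{{\sc Theorem}}[section]
\newtheorem{lem}[thr]{{\sc Lemma}}
\newtheorem{cor}[thr]{{\sc Corollary}}
\newtheorem{prop}[thr]{{\sc Proposition}}
\newtheorem{rem}[thr]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ginzburg--Rallis models of generic representations]{Ginzburg--Rallis models of generic representations and applications}
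\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 22E50}
\keywords{generic representations, Ginzburg--Rallis model, Ext-vanishing}

\begin{abstract}
In this paper, we study the Ginzburg--Rallis model of $p$-adic $GL_6$ and its analogues for $GU_6$, $GSO_{12}$ and $E_7$. We prove, uniformly for the four groups, that the higher Ext groups vanish on all irreducible generic representations, and more generally on all irreducible standard modules. As applications, we reduce the multiplicity problem for these representations to the tempered case, and we obtain Jiang's conjecture for every generic representation of $GL_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Throughout, $F$ is a finite extension of $\mathbb Q_p$. In \cite{GR00}, Ginzburg and Rallis related the exterior cube $L$-function of $GL_6$ to a period over $GL_2\ltimes U$, where $U$ is the unipotent radical of the parabolic subgroup of type $(2,2,2)$. Wan and Zhang later placed this period in a list of ten strongly tempered models which are expected to behave like those of Gan--Gross--Prasad (see \cite{WZ22}). We consider the four models in their list for which the group is simple and simply laced modulo its center $Z$:
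\[
G=GL_6,\qquad GU_6,\qquad GSO_{12},\qquad E_7\ \text{(adjoint)}.
\]
Here $GU_6$ is quasi-split and the other groups are split. In each case there is a subgroup $H=PGL_2\ltimes U$ of $G/Z$ and a character $\Psi$ of its preimage in $G$; see \S\ref{s:groups}. For a representation $\pi$ of $G$ on which $Z$ acts by $\Psi$, put
\[
m(\pi)=\dim\Hom_H(\pi\otimes\Psi^{-1},\mathbb C),\qquad
\Ext^i(\pi)=\Ext^i_H(\pi\otimes\Psi^{-1},\mathbb C).
\]

For $GL_6$, Jiang \cite{Jia08} conjectured that $m(\pi)+m(\pi_D)=1$ for every irreducible generic $\pi$, where $\pi_D$ is the Jacquet--Langlands transfer to the quaternionic inner form. Nien \cite{Nie06} proved that $m(\pi)\le 1$. Wan proved the conjecture for tempered $\pi$ in \cite{Wan19a,Wan19b}, and treated non-tempered cases in \cite{Wan19c}. For the other three groups, the work of Wan and Zhang \cite{WZ22,WZ23} concerns tempered representations.

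For the Gan--Gross--Prasad models, one knows how to leave the tempered range. M{\oe}glin and Waldspurger \cite{MW12} reduced generic packets of orthogonal groups to tempered ones (see also \cite{GI16}). Prasad \cite{Pra18} predicted that the higher Ext groups vanish on tempered and on generic representations. This was proved by Chan and Savin \cite{CS21} for general linear groups and by Chen \cite{Che23} for tempered representations of classical groups. As explained in \cite{Che23}, an argument of Prasad then covers standard modules. These proofs move up and down a tower of groups, and the models above do not come with such a tower. To our knowledge, Ext-vanishing for generic representations was open for all four of them. It is our first result.

\begin{thr}\label{t:generic}
Let $\pi$ be an irreducible generic representation of $G$, or more generally a representation of finite length all of whose irreducible subrepresentations are generic. Then $\Ext^i(\pi)=0$ for all $i>0$.
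\end{thr}

A generic $L$-packet may have non-generic members, but all of its members are expected to be irreducible standard modules. The next theorem covers these. We call a Levi subgroup $L$ \emph{elliptic} if some $G$-conjugate of $L/Z$ contains an anisotropic maximal torus of the subgroup $PGL_2$ of $H$. We normalize $\Psi$ to be unitary, which can be arranged by a twist.

\begin{thr}\label{t:standard}
Let $I=i_Q(\tau\chi)$ be a standard module of $G$. Thus $Q=LN$ is a parabolic subgroup, $\tau$ is an irreducible tempered representation of $L$, and $\chi$ is a positive unramified character of $L/Z$ in the positive chamber. Suppose that one of the following holds:
\begin{enumerate}
\item[(S1)] $I$ is irreducible;
\item[(S2)] $\tau$ is not generic;
\item[(S3)] $G=GL_6$.
\end{enumerate}
Then $\Ext^i(I)=0$ for all $i>0$, and
\[
m(I)=m(i_Q\tau).
\]
If moreover $L$ is not elliptic, then $m(I)$ is $1$ when $\tau$ is generic and $0$ otherwise.
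\end{thr}

No bound on $\chi$ is assumed, and neither theorem uses the local Langlands correspondence or a trace formula. Combined with Wan's tempered theorem, they give Jiang's conjecture without any condition on exponents.

\begin{cor}\label{c:jiang}
For every irreducible generic representation $\pi$ of $GL_6(F)$ on which $Z$ acts by $\Psi$, we have $m(\pi)+m(\pi_D)=1$.
\end{cor}

An analysis of orbits does not suffice to prove Theorem \ref{t:generic}. It gives vanishing away from certain hyperplanes, and these run through the positive chamber. For principal series of $GL_6$ with exponents $s_1\ge\dots\ge s_6$ of sum zero, one of them is $s_1+s_4+s_5=-\frac12$.

To deal with these hyperplanes, we use the method by which Jantzen and Liu classify generic representations \cite[\S\S4.3, 4.5]{JL24}. They embed a generic representation in a representation induced from its supercuspidal support, and then commute and invert the inducing factors, one corank one step at a time. The generic constituent is unique, so it can be followed through every step, until one reaches an order whose exponents give a contradiction. For us, the contradiction comes from the hyperplanes rather than from the Casselman criterion. The proof has the following ingredients:
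\begin{itemize}
\item a necessary condition on exponents for $\Ext^1$ of an induced representation to be nonzero (Proposition \ref{p:exponent}), obtained by root exchange \cite{GRS11} along a deformation of the kind introduced in \cite{GGS17};
\item a bound of $2$ on the codimension of every component of the locus where $\Ext^1\ne0$ (Proposition \ref{p:codim}), which comes from uniqueness of Whittaker models and Macaulay's bound for determinantal ideals;
\item the commuting argument, applied at a general point of such a component, where the choice of a good order becomes a problem in a plane (Lemma \ref{l:plane}).
\end{itemize}
We do not treat the other six models of Wan and Zhang. Nor do we treat all reducible standard modules with $\tau$ generic when $G\ne GL_6$.

The paper is arranged as follows. In \S\ref{s:notation} we fix notation and recall standard results, and in \S\ref{s:groups} we describe the models. Induced representations are analyzed in \S\ref{s:induced}. The vanishing statements are proved in \S\ref{s:generic}, and the applications to multiplicities are given in \S\ref{s:mult}.

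\section{Notation and preliminaries}\label{s:notation}

We use the same letter for an algebraic group over $F$ and for its group of $F$-points. Fix a uniformizer $\varpi$ and a nontrivial additive character $\psi$ of $F$. The center $Z$ of $G$ is an induced torus, so $G\to G/Z$ is surjective on $F$-points. Lie algebras, roots and cocharacters are always those of $G/Z$. When a subgroup of $G/Z$ is intersected with a subgroup $Q\supset Z$ of $G$, we mean $Q/Z$. Representations are smooth and complex, and $Z$ acts on all representations of Levi subgroups by one fixed unitary character.

Let $\kappa$ be the Killing form. We write $(\ ,\ )$ for the multiple of $\kappa$ for which coroots have square length $2$. It is defined on any two commuting cocharacters, and we use it to identify roots with coroots.

For a Levi subgroup $L$, let $A_L$ be the maximal split central torus of $L/Z$, and let $\fa_L=X_*(A_L)\otimes\mathbb R$. The roots of $A_L$ are then vectors in $\fa_L$. So is the half sum $\rho_Q$ of the roots of a parabolic subgroup $Q=LN$. We write $\theta_L$ for the orthogonal projection to $\fa_L$ of a cocharacter $\theta$ of $L/Z$.

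Let $X(L)=\Hom(\Lambda_L,\mathbb C^\times)$ be the torus of unramified characters of $L/Z$, where $\Lambda_L$ is a lattice in $\fa_L$. For $\chi\in X(L)$, define $\re\chi\in\fa_L$ by $|\chi(\theta(t))|=|t|^{(\theta,\re\chi)}$. We call $\chi$ \emph{$Q$-dominant} if $(\alpha,\re\chi)\ge0$ for all roots $\alpha$ of $A_L$ in $N$. Normalized induction to $G$ is denoted by $i_Q$.

All nondegenerate characters of maximal unipotent subgroups of $L$ are conjugate, since $G/Z$ is adjoint. Let $\Wh(\tau)$ be the corresponding space of twisted coinvariants of $\tau$. This is an exact functor, $\dim\Wh(\tau)\le1$ for irreducible $\tau$, and $\Wh(i_Q\tau)\cong\Wh(\tau)$ (\cite{Rod73,Sha74}).

For a rational cocharacter $\theta$ of $L/Z$, let $r_\theta$ be the normalized Jacquet functor for the parabolic subgroup of $L$ whose radical has positive $\theta$-weights. A lift of $\theta(\varpi)$ acts on $\Wh(r_\theta\tau)$. If it has an eigenvalue of absolute value $|\varpi|^s$, we call $s$ an \emph{exponent} of $\theta$ on $\Wh(r_\theta\tau)$. By the Casselman criterion \cite[III.2.2]{Wal03}, all exponents are nonnegative when $\tau$ is tempered.

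We next recall what happens in corank one. Let $\sigma$ be an irreducible unitary supercuspidal representation of a Levi subgroup $M$. For a reduced root $\alpha$ of $A_M$, let $M_\alpha\supset M$ be the corresponding Levi subgroup. Let $i_\alpha^{\pm}(\sigma\chi)$ be the representation of $M_\alpha$ induced from the parabolic subgroup for which $\pm\alpha$ is positive. We use the following (\cite[\S7]{Cas}, \cite[IV.2.2]{Wal03}).
\begin{enumerate}
\item[(R1)] The representations $i^\pm_\alpha(\sigma\chi)$ have the same composition factors, at most two in number. They are isomorphic if they are irreducible or if $(\alpha,\re\chi)=0$.
\item[(R2)] The $\chi$ for which they are reducible lie in finitely many hypersurfaces $\{\chi(y)=c\}$ with $0\ne y\in\Lambda_M\cap\mathbb R\alpha$. If there is such a $\chi$, then the reflection of $\fa_M$ in $\alpha$ is induced by an element of $G$ normalizing $M$.
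\item[(R3)] If they are reducible and $(\alpha,\re\chi)>0$, there is a map $i^-_\alpha(\sigma\chi)\to i^+_\alpha(\sigma\chi)$ whose kernel is the Langlands quotient of $i_\alpha^+(\sigma\chi)$. This kernel is not generic.
\end{enumerate}
The last assertion is a case of the standard module conjecture, proved in \cite{HO13}: a standard module whose Langlands quotient is generic is irreducible.

Finally, for a closed subgroup $S$ of $G/Z$, let $\rH_i(S,\cdot)$ be the derived functors of coinvariants on smooth representations (see the appendix to \cite{Cas81}). They vanish for $i>0$ if $S$ is an increasing union of compact subgroups. They vanish for $i>1$ if $S$ is $F^\times$ or $PGL_2(F)$, as these groups act properly on trees. One has $\rH_1(F^\times,W)\cong W^{F^\times}$. If $S$ is an algebraic subgroup of a unimodular group $S'$, Shapiro's lemma reads
\begin{equation}\label{e:shapiro}
\rH_i(S',\ind_S^{S'}W)\cong \rH_i(S,W\otimes\delta_S^{-1}).
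\end{equation}
Here $\ind$ is unnormalized compact induction and $\delta_S=|\det\Ad_S|$.

\section{Groups}\label{s:groups}

In this section, we define the models and record the facts about root systems needed later.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$ over $F$, with $f$ in the orbit shown in Table \ref{tab:groups}. We regard $h$ as a cocharacter. Its weighted Dynkin diagram has label $0$ at three mutually orthogonal nodes, listed in Bourbaki's numbering, and label $2$ elsewhere. Thus the centralizer $L_h$ of $h$ has three simple factors of type $A_1$ over $\overline F$.

The connected centralizer $C$ of the triple in $G/Z$ is a form of $PGL_2$, and it projects isomorphically onto the adjoint group of each of these three factors. We choose the triple so that $C$ is split. This gives the models of \cite{GR00,WZ22}.

\begin{table}[ht]
\begin{tabular}{l|c|c|c|c}
$G$ & type & orbit of $f$ & nodes with label $0$ & $d$\\ \hline
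$GL_6$, $GU_6$ & $A_5$ & $[3^2]$ & $\alpha_1,\alpha_3,\alpha_5$ & $9$\\
$GSO_{12}$ & $D_6$ & $[6^2]$ & $\alpha_1,\alpha_3,\alpha_5$ & $15$\\
$E_7$ & $E_7$ & $E_6$ & $\alpha_2,\alpha_5,\alpha_7$ & $27$
\end{tabular}
\medskip
\caption{The models}\label{tab:groups}
\end{table}

Superscripts denote $h$-weights, all of which are even. Put
\[
U=\exp\fg^{>0},\qquad H=C\ltimes U,\qquad \xi(\exp x)=\psi(\kappa(f,x))\quad(x\in\fg^{>0}).
\]
Then $\xi$ is a character of $U$ fixed by $C$. Let $\omega$ be a unitary character of the preimage of $C$ in $G$, and let $\Psi=\omega\xi$. The fixed character of $Z$ in \S\ref{s:notation} is $\omega|_Z$. We set
\[
\rH_i(\pi)=\rH_i(H,\pi\otimes\Psi^{-1})=\rH_i\big(C,(\pi\otimes\Psi^{-1})_U\big).
\]
The dual of this space is $\Ext^i(\pi)$. It vanishes for $i>1$, so \emph{the functor $\rH_1$ is left exact}.

Since $C$ acts simply transitively on triples of distinct points of $\mathbb P^1$, the group $H$ has an open orbit with trivial stabilizer on the flag variety of $G$. So $H$ is spherical, and it has finitely many orbits on $Q\backslash G$ for every parabolic subgroup $Q$. The $F$-points of the open orbit in the flag variety form a single orbit of $H(F)$, and this orbit is dense. Hence there is exactly one open $H(F)$-orbit on $Q\backslash G$.

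Fix a Borel subgroup $B_C=T_CN_C$ of $C$ and write $N_C=\exp(Fe_C)$. Let $\lambda:\mathbb G_m\to T_C$ be the isomorphism under which $e_C$ has weight $1$. The common centralizer $T$ of $h$ and $\lambda$ is a maximal torus of $G/Z$. The roots of $T$ orthogonal to $h$ are $\pm\beta_1,\pm\beta_2,\pm\beta_3$, where the signs are chosen so that
\[
\lambda=\tfrac12(\beta_1+\beta_2+\beta_3).
\]
Thus $(\lambda,\lambda)=\frac32$, and so $(\beta,\lambda)\in\{0,\pm1\}$ for all roots $\beta$. Subscripts denote $\lambda$-weights, so that $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. We put $d=\dim\fg_1$. Since $h$ is regular and even in $\fg_0$, the element $f$ is regular nilpotent in $\fg_0$.

\begin{lem}\label{l:f}
Let $\mathfrak s\subset\fg_1$ be stable under $T$ and $\ad f$, and suppose that at least two of $\beta_1,\beta_2,\beta_3$ occur in $\mathfrak s$. Then $\mathfrak s$ contains $\fg_1^{<0}$, which has dimension $(d-3)/2$. Further, $\ad f:\mathfrak s^i\to\mathfrak s^{i-2}$ is onto for all $i\le0$.
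\end{lem}

\begin{proof}
By $\mathfrak{sl}_2$-theory, $\ad f:\fg_1^i\to\fg_1^{i-2}$ is onto for $i\le0$, and $\fg_1^{<0}$ and $\fg_1^{>0}$ have the same dimension. The space $\fg_1^0$ is the sum of the three root spaces for the $\beta_i$. The kernel of $\ad f$ on it is spanned by $e_C$, which has a nonzero component in each of them. So any two of these root spaces already map onto $\fg_1^{-2}$.
\end{proof}

By a \emph{weight} we mean a cocharacter conjugate to $\lambda$ over $\overline F$. Those in a given maximal torus are the weights of the representation of the dual group of dimension $20$, $32$ or $56$. Note that $-\lambda$ is a weight. For a weight $\theta$ in a given maximal torus, let $J_\theta$ be the set of the $d$ roots $\beta$ with $(\beta,\theta)=1$.

\begin{lem}\label{l:weights}
Let $\theta\ne\pm\theta'$ be weights in the same maximal torus.
\begin{enumerate}
\item We have $(\theta,\theta')=\pm\frac12$, and $\theta\mp\theta'$ is a root.
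\item The only weights in the span of $\theta$ and $\theta'$ are $\pm\theta,\pm\theta'$.
\item Suppose $(\theta,\theta')=\frac12$. Then exactly one $\beta\in J_\theta$ has $(\beta,\theta')=-1$. The number with $(\beta,\theta')=1$ is $\frac d3+1$, which is less than $\frac d2$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\theta-\theta'$ lies in the root lattice, which is even. Hence $(\theta,\theta')\in\frac12+\mathbb Z$, and its absolute value is less than $\frac32$. Vectors of square length $2$ in the root lattice are roots. This gives (1).

For the rest, we may assume that $(\theta,\theta')=\frac12$. A vector in the span having inner products $\pm\frac12$ with both $\theta$ and $\theta'$ is $\pm\frac14(\theta+\theta')$ or $\pm\frac12(\theta-\theta')$. None of these has square length $\frac32$, so (2) follows from (1).

If $\beta\in J_\theta$ and $(\beta,\theta')=-1$, then $(\beta,\theta-\theta')=2$, so $\beta=\theta-\theta'$. Let $n$ be the other number in (3). The form $\sum_\beta(\beta,x)(\beta,y)$ is proportional to $(x,y)$. It takes the value $2d$ at $(\theta,\theta)$ and $2(n-1)$ at $(\theta,\theta')$. Thus $n-1=d/3$, and $n<d/2$ because $d>6$.
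\end{proof}

\begin{lem}\label{l:elliptic}
If $\fa_L$ contains a weight $\theta$, then $L$ is not elliptic.
\end{lem}

\begin{proof}
Otherwise $L/Z$ contains an anisotropic torus whose cocharacter group is generated by a weight $\theta'$. Some Galois automorphism fixes $\theta$ and sends $\theta'$ to $-\theta'$. Then $(\theta,\theta')=0$, contrary to Lemma \ref{l:weights}(1).
\end{proof}

\section{Induced representations}\label{s:induced}

In this section, $Q=LN$ is a parabolic subgroup and $\tau$ is any smooth representation of $L$. We compute the contribution of each $H$-orbit on $Q\backslash G$ to the homology of $i_Q\tau$.

\subsection{Orbits}\label{ss:orbits}

Fix an orbit. After conjugating $(Q,L,\tau)$, we may assume that it is the orbit of the base point. By the Bruhat decomposition with respect to $L_hU$, we may also assume that $h$ is a cocharacter of $L/Z$. The stabilizer is then
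\[
S=H\cap Q=(C\cap Q)\ltimes(U\cap Q).
\]
The restriction of $i_Q\tau\otimes\Psi^{-1}$ to $H$ has a finite filtration indexed by the orbits. By \eqref{e:shapiro}, the piece for our orbit has homology
\begin{equation}\label{e:piece}
\rH_i\big(S,\ \tau\,\delta_Q^{1/2}\,\Psi^{-1}\,\delta_S^{-1}\big).
\end{equation}
This vanishes for all $i$ unless $\xi$ is trivial on $U\cap N$, that is, unless $f\in\fn^\perp=\fq$. We call the orbit \emph{relevant} if $f\in\fq$.

Over $\overline F$, each simple factor of $L_h$ either lies in $Q$ or meets $Q$ in a Borel subgroup. In the first case we record the symbol $*$. In the second we record the corresponding point of the flag variety $\mathbb P^1$ of $C$. This gives a triple, which the Galois group permutes, and $C\cap Q$ is the common stabilizer of its points.

Let $\infty$ be the point fixed by $B_C$, and $0$ the other point fixed by $T_C$. A repeated point of the triple is rational. So, after conjugating by $C$, the triple is one of those in Table \ref{tab:orbits}, up to order. The last column is explained in the proof of Lemma \ref{l:exchange}.

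\begin{table}[ht]
\begin{tabular}{c|c|c|c}
case & triple & $C\cap Q$ & $k$\\ \hline
(O1) & $(\infty,\infty,\infty)$ & $B_C$ & $0$\\
(O2) & $(\infty,\infty,*)$ & $B_C$ & $0$\\
(O3) & $(\infty,\infty,0)$ & $T_C$ & $0$\\
(O4) & $(\infty,0,*)$ & $T_C$ & $1$\\
(O5) & $(\infty,*,*)$ & $B_C$ & $1$\\
(O6) & $(*,*,*)$ & $C$ & $2$\\
(O7) & two conjugate non-rational points, and $*$ & anisotropic torus & \\
(O8) & three distinct points & trivial &
\end{tabular}
\medskip
\caption{Orbits}\label{tab:orbits}
\end{table}

In cases (O1)--(O6), $Q$ contains the images of $h$ and $\lambda$, hence contains $T$. We then take $L$ to contain $T$. The $i$-th entry of the triple is $\infty$, $*$ or $0$ according as $\beta_i$ occurs in $\fn$, in $\fl$, or outside $\fq$. For a relevant orbit, Lemma \ref{l:f} therefore applies to $\fq_1$.

\begin{lem}\label{l:orbits}
\begin{enumerate}
\item At most one relevant orbit belongs to cases {\rm(O4)--(O8)}.
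\item For a relevant orbit in cases {\rm(O1)--(O6)}, we may arrange that $(\lambda,\rho_Q)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (O4)--(O8) the points are distinct, so $(Q\cap L_h)C$ is Zariski dense in $L_h$. As $f\in\fq$ and $C$ fixes $f$, we get $\Ad(L_h)f\subset\fq$. Hence $\fq$ contains $\fg^{-2}=[\fg^0,f]$, which generates $\fg^{<0}$. Thus $\fq+\operatorname{Lie}H=\fg$, and the orbit is the open one. This proves (1).

For (2), suppose first that $B_C\subset Q$. Then the top exterior power of $\fn$ is a highest weight line for $C$ in $\bigwedge\fg$. So its weight $2(\lambda,\rho_Q)$ is nonnegative. In case (O3), Lemma \ref{l:f} applies to $\fn_1$ and gives $\dim\fn_1>d/2$. Since $\dim\fn_1+\dim\fn_{-1}\le d$, we get $(\lambda,\rho_Q)>0$. In case (O4), we may conjugate by the Weyl element of $C$, which changes the sign of $(\lambda,\rho_Q)$.
\end{proof}

\subsection{Whittaker models}\label{ss:whittaker}

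Consider a relevant orbit in one of the cases (O1)--(O6). Put
\[
R=(N_C\cap Q)\ltimes(U\cap Q),\qquad
W=\big(\tau\,\delta_Q^{1/2}\,\Psi^{-1}\big)_R\otimes\delta_{T_CR}^{-1}.
\]
This is a smooth representation of $T_C$, which we identify with $F^\times$ through $\lambda$. In cases (O1)--(O5), the group \eqref{e:piece} is $\rH_i(T_C,W)$.

For case (O6), note that any representation $E$ of $C$ embeds in $\ind_{B_C}^CE$. By left exactness and \eqref{e:shapiro}, $\rH_1(C,E)$ embeds in $\rH_1(B_C,E\otimes\delta_{B_C}^{-1})$. So in all six cases,
\begin{equation}\label{e:embed}
\text{the group \eqref{e:piece} with $i=1$ embeds in }W^{T_C}.
\end{equation}

\begin{lem}\label{l:exchange}
There is an exact sequence of $T_C$-modules, functorial in $\tau$,
\[
0\longrightarrow K\longrightarrow W\longrightarrow \Wh(r_\lambda\tau)\otimes\omega^{-1}|\cdot|^{1/2}\longrightarrow0,
\]
in which $K^{T_C}=0$. In cases {\rm(O1)--(O3)}, $K=0$. In cases {\rm(O4)} and {\rm(O5)}, $K\cong C_c^\infty(T_C)\otimes\tau_{R_\infty,\xi'}$. Here $\xi'$ is a character of a maximal unipotent subgroup $R_\infty$ of $L$, and it does not depend on $\tau$.
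\end{lem}

\begin{proof}
Let $f_L$ be the projection of $f\in\fq$ to $\fl$. For $i\ge0$, put
\[
\fr_i=\fl_0^{>0}\oplus\fl_1^{>-2i}\oplus\fl_{-1}^{>2i},\qquad
X_i=\fl_1^{-2i},\qquad Y_i=\fl_{-1}^{2i+2}.
\]
Then $\fr_0=\fl^{>0}$, and $\fr_{i+1}$ is obtained from $\fr_i$ by replacing $Y_i$ with $X_i$. For large $i$ we reach $\fr_\infty=\fl_0^{>0}\oplus\fl_1$, the Lie algebra of a maximal unipotent subgroup $R_\infty$ of $L$.

By Lemma \ref{l:f} applied to $\fq_1$, the map $\ad f_L:X_i\to X_{i+1}$ is onto. Let $X_i'$ be its kernel. As $X_{i+1}$ is dual to $Y_i$, the pairing $\kappa(f_L,[x,y])$ between $X_i/X_i'$ and $Y_i$ is perfect.

Let $R_i=\exp\fr_i$ and $R_i'=\exp(\fr_i+X_i')$. On $\fr_i+X_i$, the form $\kappa(f_L,[x,y])$ pairs only $X_i$ with $Y_i$, since no other bracket has a component in $\fl_0^2$. Therefore $\psi(\kappa(f_L,\cdot))$ defines a character of $R_i$ and of $R_i'$, which we still call $\xi$.

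The image of $R$ in $L$ is $\exp(\fr_0+F\bar e)$. Here $\bar e\in X_0'$ is the projection of $e_C$ to $\fl$ if $N_C\subset Q$, and $\bar e=0$ otherwise. We pass from the coinvariants for this group to $\tau_{R_\infty,\xi}$ by alternating two steps.

\emph{First step.} We take the quotient $\tau_{R_i,\xi}\to\tau_{R_i',\xi}$. For $i=0$, we start instead from the coinvariants for $\exp(\fr_0+F\bar e)$. This map takes coinvariants under a vector group $V_i$, namely $X_i'$ for $i>0$ and $X_0'/F\bar e$ for $i=0$. The element $\lambda(t)$ acts on $V_i$ by the scalar $t$.

As in \cite{BZ76}, view the source as the compactly supported sections of a sheaf on the dual of $V_i$. A nonzero vector in the kernel has nonempty compact support not containing $0$. Such a set is not stable under dilation by $\varpi$. So the kernel contains no $T_C$-eigenvector.

\emph{Second step.} We exchange $Y_i$ for $X_i/X_i'$. The group $D_i=R_i'\cap R_{i+1}$ is normal in $\exp(\fr_i+X_i)$, and the latter fixes $\xi|_{D_i}$. The quotient is $Y_i\oplus X_i/X_i'$, with the perfect commutator pairing above. By the Stone--von Neumann theorem,
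\[
\tau_{D_i,\xi}\cong C_c^\infty(X_i/X_i')\otimes E_i .
\]
Here $X_i$ acts by translations, $Y_i$ acts by multiplication by characters, and $T_C$ acts by dilations tensored with some action on $E_i$. The $Y_i$-coinvariants are given by evaluation at $0$, and the $X_i$-coinvariants by integration. Hence
\[
\tau_{R_i',\xi}\cong\tau_{R_{i+1},\xi}\otimes|\cdot|^{-\dim Y_i}.
\]

We now identify the last term. The parabolic subalgebra $\fq_0$ of $\fg_0$ is $T$-stable and contains the regular nilpotent element $f$. So it contains $\fg_0^{<0}$, and $\xi$ is nondegenerate on $\exp\fl_0^{>0}$. As $\xi$ is trivial on $\exp\fl_1$, we have $\tau_{R_\infty,\xi}=\Wh(r_\lambda\tau)\otimes|\cdot|^{\frac12\dim\fl_1}$.

We have thus constructed a surjection $W\to\Wh(r_\lambda\tau)\otimes\omega^{-1}|\cdot|^s$ whose kernel has no fixed vector. Let $\varepsilon=\dim(N_C\cap Q)$. Collecting the twists gives
\[
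s=(\lambda,\rho_Q)+\tfrac12\dim\fl_1-\dim\fl_{-1}^{>0}
-\big(\varepsilon+\dim\fq_1^{>0}-\dim\fq_{-1}^{>0}\big).
\]
Since $\dim\fn_{-1}=d-\dim\fq_1$, the first two terms add up to $\dim\fq_1-d/2$. Since $\fq\supset\fg_1^{<0}$, we have $\fn_{-1}^{>0}=0$, so $\fq_{-1}^{>0}=\fl_{-1}^{>0}$. Thus
\[
s=\dim\fq_1^{\le0}-\frac d2-\varepsilon=\dim\fq_1^0-\varepsilon-\frac32 .
\]
In every case $(\dim\fq_1^0,\varepsilon)$ is $(3,1)$ or $(2,0)$. Hence $s=\frac12$.

It remains to describe $K$. The number $k=\sum_i\dim V_i$ equals $\dim X_0-\dim F\bar e$, and $\dim X_0$ is the number of symbols $*$. This gives the last column of Table \ref{tab:orbits}. If $k=0$, then $K=0$.

If $k=1$, there is a single $i$ with $V_i\ne0$. Then $\dim X_{i+1}=\sum_{j>i}\dim V_j=0$, so $R_i'=R_\infty$. The group $T_C$ acts simply transitively on the nontrivial characters of the line $V_i$. So $K$ has the stated form, with $\xi'$ the product of $\xi$ and one such character.
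\end{proof}

\begin{prop}\label{p:exponent}
If $\rH_1(i_Q\tau)\ne0$, then there is a rational weight $\theta$ in $L/Z$ such that
\begin{enumerate}
\item $(\theta,\rho_Q)\ge0$, and
\item $-\frac12$ is an exponent of $\theta$ on $\Wh(r_\theta\tau)$.
\end{enumerate}
The weight $\theta$, the lift of $\theta(\varpi)$ and the eigenvalue in {\rm(2)} may be taken from a finite list which does not depend on $\tau$.
\end{prop}

\begin{proof}
Some relevant orbit has nonzero homology in degree $1$. It is not in case (O7) or (O8), since there $S$ is an increasing union of compact subgroups. Now apply \eqref{e:embed}, Lemma \ref{l:exchange} and Lemma \ref{l:orbits}(2), and conjugate $\lambda$ back into the original $L$. Each orbit contributes one entry to the list.
\end{proof}

Taking $Q=G$ and using the Casselman criterion, we see in particular that
\begin{equation}\label{e:tempered}
\rH_1(\pi)=0\quad\text{if $\pi$ is tempered.}
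\end{equation}

\subsection{Euler characteristics}

Put $\EP(\pi)=\dim\rH_0(\pi)-\dim\rH_1(\pi)$ whenever $\rH_1(\pi)$ is finite-dimensional. We allow the value $+\infty$, so that no finiteness theorem is needed.

\begin{prop}\label{p:EP}
Let $\tau$ have finite length. Then $\EP(i_Q(\tau\chi))$ is defined and is independent of $\chi\in X(L)$. If $L$ is not elliptic, it equals $\dim\Wh(\tau)$.
\end{prop}

\begin{proof}
The spaces $\Wh(r_\lambda\tau)$ are finite-dimensional. By \eqref{e:embed} and Lemma \ref{l:exchange}, every orbit has finite-dimensional homology in degree $1$. So $\EP(i_Q(\tau\chi))$ is defined, and it is the sum of the Euler characteristics of the relevant orbits.

In cases (O1)--(O3), $W$ is finite-dimensional and the contribution is $0$. In cases (O4) and (O5), it is $\dim\tau_{R_\infty,\xi'}$. In cases (O6)--(O8), $S$ has no nontrivial rational character, so $\chi$ is trivial on $S$ and \eqref{e:piece} does not depend on $\chi$. This proves the first assertion.

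Suppose $L$ is not elliptic. Then (O6) and (O7) do not occur. In case (O8), $h$ is regular in $L$, so $U\cap L$ is a maximal unipotent subgroup of $L$; the contribution is $\dim\tau_{U\cap L,\xi}$. In particular, every principal series of $G$ has $\EP=1$. By induction in stages and Lemma \ref{l:orbits}(1), there is exactly one relevant orbit on $Q\backslash G$ outside (O1)--(O3). Thus
\[
\EP(i_Q\tau)=\dim\tau_{R',\eta}\quad\text{for all $\tau$ of finite length},
\]
for some fixed character $\eta$ of a maximal unipotent subgroup $R'$ of $L$.

Let $L'$ be the Levi subgroup of $L$ determined by the simple root groups on which $\eta$ is nontrivial. Take $\tau$ to be a principal series. By the geometric lemma and \cite{Rod73}, the right side is the index of the relative Weyl group of $L'$ in that of $L$. The left side is $1$. So $L'=L$, and $\eta$ is nondegenerate.
\end{proof}

\section{Generic representations}\label{s:generic}

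We begin with representations induced from supercuspidals in dominant position. We then pass to generic representations, and finally to standard modules with non-generic tempered data.

\subsection{Representations induced from supercuspidals}

Let $\sigma$ be an irreducible unitary supercuspidal representation of a Levi subgroup $M$. Let $\Theta_M$ be the set of weights lying in $\fa_M$. For a parabolic subgroup $P$ with Levi factor $M$, put
\[
\cB_P=\{\chi\in X(M)\mid \rH_1(i_P(\sigma\chi))\ne0\}.
\]
We have $r_\theta\sigma=0$ unless $\theta$ is central in $M$. So Proposition \ref{p:exponent} shows that $\cB_P$ is contained in finitely many hypersurfaces
\begin{equation}\label{e:hyper}
\{\chi(\theta(\varpi))=c\},\qquad \theta\in\Theta_M,\quad(\theta,\rho_P)\ge0,\quad |c|=|\varpi|^{-1/2}.
\end{equation}

\begin{prop}\label{p:codim}
The set $\cB_P$ is Zariski closed, and each of its irreducible components has codimension at most $2$ in $X(M)$.
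\end{prop}

\begin{proof}
We may assume that $\cB_P\ne\emptyset$. Then $\Theta_M\ne\emptyset$, so $M$ is not elliptic by Lemma \ref{l:elliptic}. Let $\cO=\mathbb C[\Lambda_M]$, on which $M$ acts by the universal unramified character. Put $\cM=\rH_0(i_P(\sigma\otimes\cO))$.

For $\theta\in\Theta_M$, a lift of $\theta(\varpi)$ acts on $\Wh(\sigma)\otimes\cO$ by a nonconstant element of $\cO$. It therefore has no eigenvector, and $\rH_1(i_P(\sigma\otimes\cO))=0$ by Proposition \ref{p:exponent}. Applying $i_P(\sigma\otimes\cdot)$ to a free resolution of the residue field $\mathbb C_\chi$, we obtain
\[
\rH_i(i_P(\sigma\chi))\cong\Tor_i^{\cO}(\cM,\mathbb C_\chi).
\]

We claim that $\cM$ is finitely generated of rank at most $1$. It is filtered by quotients of the modules \eqref{e:piece} with $i=0$ and $\tau=\sigma\otimes\cO$. By Lemma \ref{l:exchange}, an orbit in cases (O1)--(O3) gives zero or a cyclic torsion module. There is at most one other relevant orbit, and it is in case (O4), (O5) or (O8). In the first two of these cases, $\lambda$ is not central in $M$, so $r_\lambda\sigma=0$. In all three cases the orbit therefore gives $\sigma_{R',\eta}\otimes\cO$, for a character $\eta$ of a maximal unipotent subgroup $R'$ of $M$. Now $\sigma_{R',\eta}=0$ if $\eta$ is degenerate, and $\dim\sigma_{R',\eta}\le1$ otherwise. This proves the claim.

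Since $\Tor_2^{\cO}(\cM,\mathbb C_\chi)=0$ for all $\chi$, there is, Zariski locally, an exact sequence
\[
0\longrightarrow\cO^a\longrightarrow\cO^b\longrightarrow\cM\longrightarrow0,\qquad b-a\le1 .
\]
The set $\cB_P$ is the vanishing locus of the maximal minors of the first map. By Macaulay's bound \cite[Theorem 2.1]{BV88}, each component of such a locus has codimension at most $b-a+1\le2$.
\end{proof}

The next lemma supplies the order to which we shall commute.

\begin{lem}\label{l:plane}
Let $\Pi\subset\fa_M$ be a subspace of dimension at most $2$, and let $\nu\in\Pi$. Let $\Sigma$ be a set of roots $\alpha$ of $A_M$ such that $\alpha\in\Pi$, $(\alpha,\nu)>0$, and the reflection in $\alpha$ preserves $\Theta_M$. Put
\[
\Theta_\nu=\{\theta\in\Theta_M\cap\Pi\mid(\theta,\nu)=-\tfrac12\}.
\]
Then there is a parabolic subgroup $P'$ with Levi factor $M$ for which every root in $\Sigma$ is positive and $(\theta,\rho_{P'})<0$ for every $\theta\in\Theta_\nu$.
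\end{lem}

\begin{proof}
We work with a maximal torus of $M/Z$. It suffices to find $x\in\fa_M$ such that
\begin{enumerate}
\item[(a)] $(\alpha,x)>0$ for all $\alpha\in\Sigma$, and
\item[(b)] for each $\theta\in\Theta_\nu$, more than half of the $\beta\in J_\theta$ have $(\beta,x)<0$.
\end{enumerate}
Indeed, these conditions are open, so we may take $x$ regular. For the parabolic subgroup $P'$ which it defines, $2(\theta,\rho_{P'})=\sum_{\beta\in J_\theta}\operatorname{sgn}(\beta,x)$.

If $\Theta_\nu=\emptyset$, take $x=\nu$. Otherwise fix $\theta\in\Theta_\nu$. Below, $\epsilon>0$ is small.

Suppose first that $\Theta_M\cap\Pi=\{\pm\theta\}$. Then every $\alpha\in\Sigma$ is orthogonal to $\theta$ or is a negative multiple of it. So $x=-\theta+\epsilon\nu$ works.

Otherwise, by Lemma \ref{l:weights}, $\Theta_M\cap\Pi=\{\pm\theta,\pm\theta'\}$ with $(\theta,\theta')=\frac12$. These are the vertices of a rectangle which is not a square. Hence every $\alpha\in\Sigma$ is a multiple of one of the orthogonal vectors $\gamma=\theta-\theta'$ and $\mu=\theta+\theta'$. Let $t=(\theta',\nu)$, so that
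\[
(\gamma,\nu)=-\tfrac12-t,\qquad(\mu,\nu)=t-\tfrac12 .
\]

If $t<\frac12$, then $\Theta_\nu\subset\{\theta,\theta'\}$. Take $x=-\mu+\epsilon\nu$. Its inner products with $\gamma$ and $\mu$ have the same signs as those of $\nu$, which gives (a). By Lemma \ref{l:weights}(3), all but one of the roots in $J_\theta$ have $(\beta,\mu)\ge1$, and likewise for $J_{\theta'}$. This gives (b).

If $t\ge\frac12$, then $\Theta_\nu\subset\{\theta,-\theta'\}$, while $(\gamma,\nu)<0$ and $(\mu,\nu)\ge0$. Take $x=-\theta+2\theta'$. Then $(\gamma,x)=-3$ and $(\mu,x)=2$, which gives (a). Every $\beta\in J_{-\theta'}$ has $(\beta,x)\le-1$. A root $\beta\in J_\theta$ has $(\beta,x)<0$ unless $(\beta,\theta')=1$. By Lemma \ref{l:weights}(3), there are fewer than $d/2$ such exceptions. This gives (b).
\end{proof}

\begin{thr}\label{t:cuspidal}
If $\chi_0\in X(M)$ is $P$-dominant, then $\rH_1(i_P(\sigma\chi_0))=0$.
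\end{thr}

\begin{proof}
Assume the contrary, and let $\mathcal Y$ be an irreducible component of $\cB_P$ through $\chi_0$. Let $\Pi\subset\fa_M$ be spanned by those $y\in\Lambda_M$ for which $\chi(y)$ is constant on $\mathcal Y$. Then $\mathcal Y$ lies in a coset of a subtorus of codimension $\dim\Pi$. So $\dim\Pi\le2$ by Proposition \ref{p:codim}. The orthogonal projection $\nu$ of $\re\chi$ to $\Pi$ is the same for all $\chi\in\mathcal Y$.

Consider the hypersurfaces \eqref{e:hyper} for all parabolic subgroups with Levi factor $M$, together with those in (R2) for all $\alpha$. They are finite in number. Choose $\chi\in\mathcal Y$ which lies only on those among them that contain $\mathcal Y$.

Let $\Sigma$ be the set of reduced roots $\alpha$, positive for $P$, such that $i^+_\alpha(\sigma\chi)$ is reducible and $(\alpha,\re\chi)\ne0$. Let $\alpha\in\Sigma$. By (R2) and the choice of $\chi$, we have $\alpha\in\Pi$, and the reflection in $\alpha$ preserves $\Theta_M$. Also,
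\[
(\alpha,\re\chi)=(\alpha,\nu)=(\alpha,\re\chi_0)\ge0,
\]
so $(\alpha,\nu)>0$. Let $P'$ be given by Lemma \ref{l:plane}.

Join $P$ to $P'$ by a shortest chain of adjacent parabolic subgroups. Each step inverts one reduced root which is positive for $P$ and negative for $P'$, hence is not in $\Sigma$. By (R1) and induction in stages,
\[
i_P(\sigma\chi)\cong i_{P'}(\sigma\chi).
\]
Thus $\chi\in\cB_{P'}$. So $\chi$ lies on a hypersurface \eqref{e:hyper} for $P'$, attached to some $\theta\in\Theta_M$ with $(\theta,\rho_{P'})\ge0$. This hypersurface contains $\mathcal Y$. Therefore $\theta\in\Pi$ and $(\theta,\nu)=-\frac12$. But then $(\theta,\rho_{P'})<0$ by the choice of $P'$, a contradiction.
\end{proof}

\subsection{Generic representations}

The following embedding is known (see \cite{HO13} and \cite[Theorems E and F]{OS23}). We include the short commuting argument.

\begin{lem}\label{l:embed}
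An irreducible generic representation $\pi$ of $G$ embeds in some $i_P(\sigma\chi)$, with $\sigma$ irreducible unitary supercuspidal and $\chi$ $P$-dominant.
\end{lem}

\begin{proof}
Start from any embedding $\pi\hookrightarrow i_{P_0}(\sigma\chi)$ with $\sigma$ unitary supercuspidal. Choose $P$, with the same Levi factor, such that $\chi$ is $P$-dominant. Let $P_0,P_1,\dots,P_n=P$ be a shortest chain of adjacent parabolic subgroups. The step from $P_j$ to $P_{j+1}$ makes positive a root $\alpha$ with $(\alpha,\re\chi)\ge0$. By (R1), (R3) and the heredity of Whittaker models, there is a map $i_{P_j}(\sigma\chi)\to i_{P_{j+1}}(\sigma\chi)$ whose kernel is killed by $\Wh$. It is therefore injective on $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Consider the finitely many pairs $(P,\sigma\chi)$, with $P$ standard and $\chi$ $P$-dominant, such that the supercuspidal representation $\sigma\chi$ occurs in the normalized Jacquet module of $\pi$ along $P$. For each pair, let $E$ be the largest direct summand of this Jacquet module all of whose composition factors are isomorphic to $\sigma\chi$. Frobenius reciprocity gives a map
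\[
\pi\longrightarrow\bigoplus i_PE .
\]
By Lemma \ref{l:embed}, it is nonzero on every irreducible subrepresentation of $\pi$, so it is injective. By Theorem \ref{t:cuspidal}, $\rH_1$ vanishes on the right side. As $\rH_1$ is left exact, $\rH_1(\pi)=0$.
\end{proof}

\subsection{Standard modules with non-generic tempered data}

\begin{thr}\label{t:nongeneric}
Let $Q=LN$ be a parabolic subgroup, and let $\tau$ be an irreducible tempered representation of $L$ which is not generic. If $\chi\in X(L)$ is $Q$-dominant, then $\rH_1(i_Q(\tau\chi))=0$.
\end{thr}

\begin{proof}
Assume the contrary. Proposition \ref{p:exponent} and the Casselman criterion give a weight $\theta$ with
\[
\Wh(r_\theta\tau)\ne0,\qquad(\theta,\rho_Q)\ge0,\qquad(\theta,\re\chi)\le-\tfrac12 .
\]
A root $\alpha$ of $A_L$ in $N$ has $(\alpha,\rho_Q)>0$ and $(\alpha,\re\chi)\ge0$. Hence
\begin{equation}\label{e:notroot}
\theta_L\text{ is nonzero and is not a multiple of a root of }A_L .
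\end{equation}
In particular, $\dim\fa_L\ge2$. For $GU_6$, this means that $L$ has relative semisimple rank at most $1$.

In all cases, then, the simply connected cover of the derived group of $L$ has the form $L_1\times L_2$. Here $L_2$ is a product of groups $SL_n$ over extensions of $F$, and $L_1$ is trivial or split of type $D_n$ ($n\ge4$) or $E_n$. The pullback of $\tau$ is a finite sum of irreducible tempered representations $\tau_1\otimes\tau_2$. Every such $\tau_2$ is generic for some nondegenerate character (\cite{Jac77,Tad92}).

If $\theta$ were orthogonal to all roots of $L_1$, then $\Wh(r_\theta\tau)\ne0$ would force some $\tau_1$ to be generic. Then $\tau$ would be generic. So $L_1$ is nontrivial, and $\theta$ is not orthogonal to its roots.

Fix a subsystem of type $D_4$ in the root system of $L_1$. Its conjugates under the Weyl group of $L_1$ span the same space as all the roots of $L_1$. So some conjugate $\theta_1$ of $\theta$ under this group has nonzero projection to the span of $D_4$. This projection pairs to $0$ or $\pm1$ with each root of $D_4$, so it has square length $1$.

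Let $\theta_2$ be the image of $\theta_1$ under the element $-1$ of the Weyl group of $D_4$. Then $(\theta_1,\theta_2)=\frac32-2=-\frac12$. By Lemma \ref{l:weights}(1), $\theta_1+\theta_2$ is a root. Its projection to $\fa_L$ is $2\theta_L$, which contradicts \eqref{e:notroot}.
\end{proof}

\section{Multiplicities}\label{s:mult}

\subsection{Standard modules}

\begin{proof}[Proof of Theorem \ref{t:standard}]
We first show that $\rH_1(I)=0$. Under (S2), this is Theorem \ref{t:nongeneric}. Under (S1), we may therefore assume that $\tau$ is generic. Then $I$ is irreducible and generic, and Theorem \ref{t:generic} applies. Under (S3), $I$ embeds in the space of Whittaker functions by \cite{JS83}. So its irreducible subrepresentations are generic, and Theorem \ref{t:generic} applies again.

The representation $i_Q\tau$ is tempered. By \eqref{e:tempered} and Proposition \ref{p:EP},
\[
m(I)=\EP(i_Q(\tau\chi))=\EP(i_Q\tau)=m(i_Q\tau).
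\]
If $L$ is not elliptic, the same proposition shows that this number is $\dim\Wh(\tau)$.
\end{proof}

\subsection{Inner forms and Jiang's conjecture}

Let $D$ be the quaternion division algebra over $F$. Twisting by the nontrivial class in $H^1(F,C)$ gives a model $(G_D,H_D,\Psi_D)$, in which $C$ is replaced by the compact group $D^\times/F^\times$. We define $m$ for representations of $G_D$ in the same way.

\begin{lem}\label{l:inner}
For a parabolic subgroup $Q=LN$ of $G_D$ and a representation $\tau$ of $L$, the multiplicity $m(i_Q(\tau\chi))$ is independent of $\chi\in X(L)$.
\end{lem}

\begin{proof}
The group $H_D$ is an increasing union of compact subgroups, so taking coinvariants is exact. Thus $m$ is the sum of the dimensions of the groups \eqref{e:piece} with $i=0$, taken over the finitely many orbits. Each stabilizer is a union of compact subgroups, so $\chi$ is trivial on it.
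\end{proof}

Now let $G=GL_6$, so that $G_D=GL_3(D)$. An irreducible generic $\pi$ is an irreducible product $\delta_1\times\dots\times\delta_r$ of essentially square-integrable representations. Suppose that all the $\delta_i$ belong to general linear groups of even degree. Then $\pi_D$ is the product of their Jacquet--Langlands transfers, which is irreducible by \cite{Tad90}. Otherwise $\pi_D=0$. Wan's theorem \cite{Wan19b} states that $m(\pi)+m(\pi_D)=1$ when $\pi$ is tempered.

\begin{proof}[Proof of Corollary \ref{c:jiang}]
Write $\pi=i_Q(\tau\chi)$ as a standard module, and let $\pi_0=i_Q\tau$. This is the irreducible tempered representation obtained by replacing each $\delta_i$ with its unitary twist. Theorem \ref{t:standard} gives $m(\pi)=m(\pi_0)$. Either $\pi_D$ and $(\pi_0)_D$ are both zero, or Lemma \ref{l:inner} gives $m(\pi_D)=m((\pi_0)_D)$. Wan's theorem for $\pi_0$ finishes the proof.
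\end{proof}

\begin{rem}
The same argument gives the analogue of the reduction in \cite{MW12} for all four models, wherever $L$-packets with the usual properties are available. Let $\phi$ be a generic parameter, obtained from a tempered parameter $\phi_L$ of a Levi subgroup by a positive twist $\chi$. Let $\phi_0$ be $\phi_L$, viewed as a parameter for $G$. The properties needed, for $G$ and for $G_D$, are the following:
\begin{enumerate}
\item the packet of $\phi$ consists of the standard modules $i_Q(\tau\chi)$ with $\tau$ in the packet of $\phi_L$, and these are irreducible;
\item the direct sum of the $i_Q\tau$ is the sum of the members of the packet of $\phi_0$, each taken once.
\end{enumerate}
Granting these, Theorem \ref{t:standard} and Lemma \ref{l:inner} show that the total multiplicity for $\phi$ equals the total multiplicity for $\phi_0$. So multiplicity one on tempered packets, as studied in \cite{WZ22,WZ23}, implies multiplicity one on all generic packets.
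\end{rem}

\end{document}
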